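\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\EM}{\mathrm{H}}
\newcommand{\HZ}{\EM\un{\Z}_{(2)}}
\newcommand{\MUG}{MU^{((G))}}
\newcommand{\BPG}{BP^{((G))}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
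\numberwithin{equation}{section}

\begin{document}

\title{Cofreeness of Localizations and Quotients in Real Bordism Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G=C_{2^n}$ and a class $D$ of any $RO(G)$-degree, we compute the Borel completion of $D^{-1}N_{C_2}^GMU_\R$ and determine exactly when this localization is cofree. Carrick's cofreeness theorem and the Homotopy Fixed Point Theorem of Hill, Hopkins, and Ravenel are special cases. The proof rests on a depth criterion for modules, which needs no boundedness hypothesis. The criterion also decides which quotients of $N_{C_2}^GBP_\R$ by powers of its generators are cofree.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=C_{2^n}$ with $n\ge1$, and let $\MUG=N_{C_2}^GMU_\R$. For a class $D\in\pi_V^G\MUG$, write $ND\in\pi^G_{(\dim V)\rho_G}\MUG$ for the norm, from the trivial group to $G$, of the class underlying $D$. Our main result is the following.

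\begin{theorem}\label{thm:main}
For every $V\in RO(G)$ and every $D\in\pi_V^G\MUG$, there is an equivalence
\[F(EG_+,D^{-1}\MUG)\simeq (ND)^{-1}\MUG.\]
The $G$-spectrum $D^{-1}\MUG$ is cofree if and only if
\[\dim V^K=[H:K]\dim V^H\quad\text{for all }K\subset H\subset G\text{ such that }\Phi^HD\neq0.\]
In particular, it is cofree whenever $V$ is a multiple of the regular representation.
\end{theorem}

The case $D=1$ is the main theorem of Carrick \cite{Car}, and is due to Hu and Kriz \cite{HK} when $n=1$. The case in which $\Phi^HD=0$ for all $H\neq e$ is the Homotopy Fixed Point Theorem of Hill, Hopkins, and Ravenel (\cite{HHR}, Section 10). For $n=1$, Balderrama \cite{Bal} extended the Hu--Kriz theorem to periodic Real Landweber exact theories. For general $n$, Carrick and Hill \cite{CH} showed that the fixed points and homotopy fixed points of any $\MUG$-module agree after chromatic localization.

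A typical localization $D^{-1}\MUG$ has nonzero geometric fixed points, so the argument of \cite{HHR} does not apply to it. It is also not bounded below, as is required by the Tate orbit lemma \cite{NS} and by the Segal Conjecture for norms as proved in \cite{NS,BR}. We replace boundedness by a condition from commutative algebra. For $e\neq H\subset G$, let $H'\subset H$ be the subgroup of index two, and set
\[B_HM=\bigoplus_{w\in\Z}\pi^H_{w\rho_H}(M)\big/\operatorname{im}(\tr_{H'}^H).\]
Let $R=\MUG_{(2)}$. If $M$ is an $R$-module, then $B_HM$ is a module over the ring $B_HR$, which has $\pi_*\Phi^HR$ as a quotient. We call $M$ \textit{ind-pure} if its slices are obtained by filtered colimits from slices of the kind appearing in the Slice Theorem (Definition \ref{def:pure}).

\begin{theorem}\label{thm:depth}
Let $M$ be an ind-pure $R$-module, not necessarily bounded below or of finite type. If
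\[\Ext^{*}_{B_HR}(\pi_*\Phi^HR,\,B_HM)=0\quad\text{for all }e\neq H\subset G,\]
then $M$ is cofree. This holds in particular if each $B_HM$ has finite flat dimension over $B_HR$.
\end{theorem}

For instance, the norm of periodic Real bordism is cofree. Theorem \ref{thm:depth} also applies to modules that are far from flat. Let $\bar t_j\in\pi^{C_2}_{(2^j-1)\rho_2}\BPG$ be any classes whose $G$-orbits give polynomial generators of the underlying homotopy of $\BPG=N_{C_2}^GBP_\R$.

\begin{theorem}\label{thm:quot}
Let $c_1,c_2,\ldots\in\{1,2,\ldots,\infty\}$, where the exponent $\infty$ imposes no relation. The $G$-spectrum
\[\BPG/(G\cdot\bar t_1^{\,c_1},G\cdot\bar t_2^{\,c_2},\ldots)\]
is cofree if and only if $c_j\ge2$ for infinitely many $j$.
\end{theorem}

For $G=C_2$, the homotopy groups of such quotients were studied by Greenlees and Meier \cite{GM}. When all $c_j=2$, the quotient is cofree although inverting any $N_{C_2}^G\bar t_j$ makes it contractible. It therefore cannot be recovered from its localizations, which is how cofreeness is approached in (\cite{Car}, Section 3).

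The proof of Theorem \ref{thm:depth} goes as follows. Each $H\neq e$ contributes one obstruction $\Theta_HM$ to cofreeness. There are polynomial generators $f_1,f_2,\ldots$ of $B_HR$ with trivial geometric fixed points, and these act by zero on $\Theta_HM$. Consequently the Koszul complex of the $f_k$ on $\Theta_HM$ surjects onto $\Theta_HM$ in homotopy. We filter this Koszul complex by applying the slice tower at each vertex of the cube that defines it. The layers are computed by the Ext groups in the theorem, so they vanish. The idea of applying the slice tower to the vertices of ever larger cubes is taken from \cite{Car}, where it is credited to Hill. We use Koszul cubes in place of cubes of localizations, and a different cube for each subgroup.

\begin{remark}
The condition in Theorem \ref{thm:depth} is not necessary. In fact no condition on the modules $B_HM$ characterizes cofreeness, even for $G=C_2$ (Proposition \ref{prop:noconverse}). Theorem \ref{thm:main} is false for $C_2\times C_2$, even after $2$-completion (Remark \ref{rem:klein}). We do not know whether it holds for generalized quaternion groups.
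\end{remark}

\subsection*{Summary} Section \ref{sec:depth} proves Theorem \ref{thm:depth}. Section \ref{sec:loc} proves Theorem \ref{thm:main}, for arbitrary multiplicative sets in place of a single class. Section \ref{sec:quot} proves Theorem \ref{thm:quot} and gives the two counterexamples just mentioned. Neither the Segal Conjecture nor any earlier cofreeness theorem is used.

\subsection*{Notation and Conventions} We work in the $\infty$-category of genuine equivariant spectra and often suppress restriction functors. A $G$-spectrum $X$ is \textit{cofree} if $X\to F(EG_+,X)$ is an equivalence. We write $\gamma$ for a generator of $G$, $\rho_H$ for the regular representation of $H$, $\rho_2=\rho_{C_2}$, and $\sigma$ for the sign representation of $H/H'$. The class underlying $x$ is $x^u$. Ext is taken in graded modules, in all internal degrees.

The letter $U$ denotes either $\MUG$ or its $2$-localization $R$. Both are equivariant commutative rings, so classes $x\in\pi^K_\bigstar U$ have norms $N_K^Hx\in\pi^H_\bigstar U$. Since $\Phi^HN_K^H\simeq\Phi^K$ (\cite{HHR}, Section 2.5.4),
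\begin{equation}\label{eq:normphi}
\Phi^Kx=0\quad\Longrightarrow\quad\Phi^H(N_K^Hx)=0.
\end{equation}
For $H\neq e$ and $q=[G:H]$, the restriction of $\MUG$ to $H$ is $N_{C_2}^H(MU_\R^{\wedge q})$, and so $\Phi^HU\simeq MO^{\wedge q}$. This is a wedge of suspensions of $\EM\F_2$. Its homotopy is a polynomial $\F_2$-algebra with $q-1$ generators in each degree $2^k-1$, $k\ge1$, and $q$ generators in every other positive degree.

\section{Cofreeness and Depth}\label{sec:depth}
\subsection{Obstructions to cofreeness}
For $H\neq e$, let $\mathcal P$ be the family of proper subgroups of $H$, so that $\EP\simeq S^{\infty\sigma}$. For an $H$-spectrum $X$, put
\[\Theta_HX=F(\EP,X)^H.\]
The functor $\Theta_H$ is exact, preserves limits, and vanishes on spectra induced from proper subgroups. Since $\EP\wedge S^V\simeq\EP\wedge S^{V^H}$, we have $\Theta_H\Sigma^VX\simeq\Sigma^{\dim V^H}\Theta_HX$.

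\begin{proposition}\label{prop:theta}
A $G$-spectrum $X$ is cofree if and only if $\Theta_HX\simeq*$ for all $e\neq H\subset G$.
\end{proposition}
\begin{proof}
The fiber of $X\to F(EG_+,X)$ is $Y=F(\widetilde EG,X)$. We have $\Theta_HY\simeq\Theta_HX$, because $\EP\wedge\widetilde EG\simeq\EP$ as $H$-spaces. This gives one implication. For the other, we show $Y^H\simeq*$ by induction on $H$, starting from $Y^e\simeq*$. If $Y^K\simeq*$ for all proper $K\subset H$, then $F(E\mathcal P_+,Y)^H\simeq*$, and hence $Y^H\simeq\Theta_HY\simeq*$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $H\neq e$, and let $M$ be a $U$-module in $H$-spectra.
\begin{enumerate}
\item If $x\in\pi_V^HU$ and $\Phi^Hx=0$, then $\Theta_H$ sends $x\colon M\to\Sigma^{-V}M$ to a null map.
\item The map $\Theta_HM\to\Theta_H(M_{(2)})$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $F(\EP,M)=F_U(\EP\wedge U,M)$. The map in (1) is induced by the $U$-module map $x\colon\Sigma^V\EP\wedge U\to\EP\wedge U$. Homotopy classes of such maps form the group $\pi_V^H(\EP\wedge U)=\pi_{\dim V^H}\Phi^HU$, and this one corresponds to $\Phi^Hx=0$.

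For (2), let $C$ be the cofiber of $M\to M_{(2)}$. Multiplication by $2$ is invertible on $C$, and it is null on $\Theta_HC$ by (1). Hence $\Theta_HC\simeq*$.
\end{proof}

\subsection{Slices}
We use the regular slice filtration \cite{Ull}. The \textit{slice cells} of dimension $t$ are the $H$-spectra $H_+\wedge_KS^{w\rho_K}$ with $w|K|=t$. We write $P^tX$ for the slice tower and $P^t_tX$ for the slices. The following facts are standard (\cite{HHR}, Section 4; \cite{Ull}; see also \cite{Car}, 3.6).
\begin{itemize}
\item $X\simeq\holim_tP^tX$, and $P^t$ commutes with restriction, induction, and filtered colimits.
\item $P^{t+w|H|}\Sigma^{w\rho_H}X\simeq\Sigma^{w\rho_H}P^tX$.
\item $X$ is slice $\ge0$ if and only if it is connective, and slice $\ge1$ if and only if it is $1$-connective.
\end{itemize}
The last two facts give a natural equivalence
\begin{equation}\label{eq:slice}
P^{w|H|}_{w|H|}X\simeq\Sigma^{w\rho_H}\EM\un\pi_{w\rho_H}X.
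\end{equation}

\begin{definition}\label{def:pure}
An $H$-spectrum $X$ is \textit{ind-pure} if, for each $t$, the slice $P^t_tX$ lies in the closure under filtered colimits of the spectra $\HZ\wedge W$, with $W$ a finite wedge of slice cells of dimension $t$.
\end{definition}

Ind-pure spectra are closed under restriction, induction, wedges, filtered colimits, and $\Sigma^{\pm\rho_H}$.

\begin{lemma}\label{lem:slices}
Let $H\neq e$, and let $X$ be an $H$-spectrum.
\begin{enumerate}
\item $\pi_j\Theta_HP^tX=0$ for $j>t/|H|$.
\item If $X$ is ind-pure and $|H|$ does not divide $t$, then $\Theta_HP^t_tX\simeq*$.
\item If $X$ is ind-pure and $t=w|H|$, then, naturally in $X$,
\[\pi_{w-j}\Theta_HP^t_tX\cong\begin{cases}(B_HX)_w&j=3,5,7,\ldots\\0&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{lemma}
\begin{proof}
The spectrum $\Sigma^j\EP\simeq S^{j\rho_H}\wedge\EP$ is slice $\ge j|H|$, which proves (1).

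If $|H|$ does not divide $t$, every slice cell of dimension $t$ is induced from a proper subgroup. The $t$-slices are uniformly bounded above and $S^{\infty\sigma}$ has finite skeleta, so $\Theta_H$ commutes with filtered colimits of $t$-slices. This proves (2).

For (3), let $\un L=\un\pi_{w\rho_H}X$, and let $h$ generate $H$. By \eqref{eq:slice}, the group in question is the reduced Bredon cohomology $\widetilde H^j_H(S^{\infty\sigma};\un L)$. This is the cohomology of the complex
\[\un L(H/H)\xrightarrow{\res}\un L(H/H')\xrightarrow{1-h}\un L(H/H')\xrightarrow{1+h}\un L(H/H')\xrightarrow{1-h}\cdots\]
which begins in degree $0$. For odd $j\ge3$, restriction defines a natural map from $\un L(H/H)/\operatorname{im}(\tr_{H'}^H)=(B_HX)_w$ to the $j$th cohomology group. We claim that these maps are isomorphisms and that the other cohomology groups vanish.

The claim is preserved by sums and filtered colimits of Mackey functors. So we may assume that $\un L=\un\pi_0(\HZ\wedge H/K_+)$. If $K\neq H$, both sides vanish. If $K=H$, the complex is $\Z_{(2)}\xrightarrow{1}\Z_{(2)}\xrightarrow{0}\Z_{(2)}\xrightarrow{2}\Z_{(2)}\xrightarrow{0}\cdots$, and the claim is clear.
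\end{proof}

Our main input is the following form of the Slice and Reduction Theorems (\cite{HHR}, 6.1 and 6.5; see \cite{BHLSZ}, 2.5, for arbitrary generators).

\begin{theorem}[Hill--Hopkins--Ravenel]\label{thm:HHR}
There are classes $\bar r_i\in\pi^{C_2}_{i\rho_2}R$ such that the underlying homotopy of $R$ is $\Z_{(2)}[\gamma^a\bar r_i^u: i\ge1,\ 0\le a<|G|/2]$. Given any such classes, let
\[A=\bigwedge_{i\ge1}N_{C_2}^GS^0[\bar r_i]\longrightarrow R\]
be the associated map from the twisted monoid ring. Write $A=\bigvee_tA_t$, where $A_t$ is a wedge of slice cells of dimension $t$. Then $R\wedge_AS^0\simeq\HZ$, and the map $A\to R$ induces equivalences $\HZ\wedge A_t\simeq P^t_tR$.
\end{theorem}

Fix such classes $\bar r_i$.

\begin{proposition}\label{prop:BR}
Let $H\neq e$ and $q=[G:H]$. Then
\[B_HR=\F_2[Y_{i,a}: i\ge1,\ 0\le a<q],\qquad Y_{i,a}=N_{C_2}^H(\gamma^a\bar r_i),\quad |Y_{i,a}|=i.\]
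The ring map $\Phi^H\colon B_HR\to\pi_*\Phi^HR$ is surjective. Its kernel is generated by elements $f_1,f_2,\ldots$, with $|f_k|=2^k-1$, that form part of a set of polynomial generators of $B_HR$.
\end{proposition}
\begin{proof}
We have $\un\pi_0R=\un\Z_{(2)}$. So $\pi^H_{*\rho_H}R$ is commutative up to sign and $2$ is a transfer, whence $B_HR$ is a commutative $\F_2$-algebra. By \eqref{eq:slice} and Theorem \ref{thm:HHR}, it has a basis given by the slice cells of the $H$-spectrum $A$ that are not induced from proper subgroups. As an $H$-spectrum, $A$ is the norm from $C_2$ of $S^0[\gamma^a\bar r_i: i\ge1,\ 0\le a<q]$, and these cells are the norms of the monomials. This proves the first claim.

For $z\colon S^{w\rho_2}\to MU_\R^{\wedge q}$, the norm $N_{C_2}^Hz$ gives an element of $(B_HR)_w$ whose geometric fixed points are $\Phi^{C_2}z$. The functor $\Phi^{C_2}$ carries the $q$ Real orientations of $MU_\R^{\wedge q}$ to the $q$ standard orientations of $MO^{\wedge q}$. Hence the image of $\Phi^H$ contains the coefficients of the resulting formal group laws and of the strict isomorphisms between them. These generate $\pi_*MO^{\wedge q}$ by Quillen's theorem \cite{Qui} and the Thom isomorphism.

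The target is polynomial, so $\Phi^H$ has a graded multiplicative section. On indecomposables, its kernel has dimension one in each degree $2^k-1$ and is zero in other degrees. Using the section, lift a generator in degree $2^k-1$ to $f_k\in\ker\Phi^H$. The map $(\pi_*\Phi^HR)[f_1,f_2,\ldots]\to B_HR$ is surjective on indecomposables, and both sides have the same Poincar\'e series. It is therefore an isomorphism.
\end{proof}

For each $H$, fix such elements $f_k$, together with lifts to $\pi^H_{*\rho_H}R$, denoted in the same way. For a finite set $I$ of positive integers, put $d_I=\sum_{k\in I}(2^k-1)$.

\begin{definition}
A graded $B_HR$-module $B$ has \textit{infinite depth} if $\Ext^*_{B_HR}(\pi_*\Phi^HR,B)=0$.
\end{definition}

The Koszul complex of the $f_k$ is a free resolution of $\pi_*\Phi^HR$. So $B$ has infinite depth exactly when, for every $w\in\Z$, the Koszul cochain complex
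\begin{equation}\label{eq:koszul}
B_w\longrightarrow\prod_{|I|=1}B_{w+d_I}\longrightarrow\prod_{|I|=2}B_{w+d_I}\longrightarrow\cdots
\end{equation}
has vanishing cohomology in all degrees.

\begin{lemma}\label{lem:flat}
Suppose that $B$ has finite flat dimension over $\F_2[f_k:k\in J]$ for some infinite set $J$. Then $B$ has infinite depth.
\end{lemma}
\begin{proof}
Let $\delta$ be the flat dimension, let $[m]=\{1,\ldots,m\}$, and let $r=|J\cap[m]|$. By self-duality of finite Koszul complexes, the $s$th Koszul cohomology of $B$ with respect to the $f_k$ with $k\in J\cap[m]$ is $\Tor_{r-s}^{\F_2[f_k:k\in J\cap[m]]}(\F_2,B)$. This vanishes for $s<r-\delta$. Adjoining a further element to the sequence amounts to taking a fiber, which preserves this vanishing range. Thus the Koszul cohomology for $f_1,\ldots,f_m$ vanishes in any given degree once $m$ is large. The complex \eqref{eq:koszul} is the limit of these finite complexes along surjections, and the Milnor sequence completes the proof.
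\end{proof}

\subsection{Koszul hypercubes and the proof of Theorem \ref{thm:depth}}
\begin{construction}
Let $H\neq e$, and let $M$ be an $R$-module in $H$-spectra. Smashing $M$ over $R$ with the arrows $f_k\colon R\to\Sigma^{-(2^k-1)\rho_H}R$, for $k\le m$, gives an $m$-cube
\[I\longmapsto M_I=\Sigma^{-d_I\rho_H}M,\qquad I\subset[m].\]
It is a face of the corresponding $(m+1)$-cube. For any functor $\Psi$ from $H$-spectra to spectra, let $\Kos_m(\Psi)$ be the total fiber of the $m$-cube $I\mapsto\Psi(M_I)$, and put
\[\Kos(\Psi)=\holim_m\Kos_m(\Psi).\]
This construction preserves limits in $\Psi$, and in particular fiber sequences.
\end{construction}

\begin{theorem}\label{thm:local}
Let $H\neq e$, and let $M$ be an ind-pure $R$-module in $H$-spectra such that $B_HM$ has infinite depth. Then $\Theta_HM\simeq*$.
\end{theorem}
\begin{proof}
Write $\Theta=\Theta_H$. Let $M_m$ be the total fiber of the $m$-cube $I\mapsto M_I$, so that $\Kos_m(\Theta)=\Theta M_m$. The module $M_{m+1}$ is the fiber of multiplication by $f_{m+1}$ on $M_m$. By Lemma \ref{lem:zero}, the map $\pi_*\Theta M_{m+1}\to\pi_*\Theta M_m$ is surjective. Hence so is $\pi_*\Kos(\Theta)\to\pi_*\Theta M$, and it suffices to show that $\Kos(\Theta)\simeq*$.

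We first show that $\Kos(\Theta P^t_t)\simeq*$ for all $t$. Each $M_I$ is ind-pure, so by Lemma \ref{lem:slices}(2) we may assume that $t=w|H|$. Replacing the vertices with $|I|>s$ by zero gives a tower, indexed by $s\ge0$, whose limit is $\Kos(\Theta P^t_t)$ and whose layers are
\[\prod_{|I|=s}\Sigma^{-s}\Theta P^t_tM_I.\]
By Lemma \ref{lem:slices}(3), the $s$th layer has no homotopy above degree $w-3-s$. So the tower stabilizes in each degree, and its spectral sequence converges strongly. The same lemma identifies $\pi_{w-j}\Theta P^t_tM_I$ with $(B_HM)_{w+d_I}$ for odd $j\ge3$, and shows that it is zero for other $j$. By naturality, the edges of the cube induce multiplication by the $f_k$. Thus $(E_1,d_1)$ consists of one copy of the complex \eqref{eq:koszul} for each odd $j\ge3$, with $B=B_HM$. By hypothesis, $E_2=0$.

It follows that all maps in the tower $\{\Kos(\Theta P^t)\}_{t\in\Z}$ are equivalences. Upper bounds on homotopy groups are preserved by limits, so Lemma \ref{lem:slices}(1) gives
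\[\pi_j\Kos(\Theta P^t)=0\quad\text{for }j>t/|H|.\]
Letting $t\to-\infty$, we see that every term of the tower is contractible. Therefore $\Kos(\Theta)\simeq\holim_t\Kos(\Theta P^t)\simeq*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Combine Theorem \ref{thm:local} with Proposition \ref{prop:theta}. The last assertion follows from Lemma \ref{lem:flat}, since $B_HR$ is free over $\F_2[f_1,f_2,\ldots]$.
\end{proof}

\begin{definition}
An $R$-module $M$ is \textit{admissible} if it is ind-pure and $B_HM$ satisfies the hypothesis of Lemma \ref{lem:flat} for each $H\neq e$.
\end{definition}

\begin{corollary}\label{cor:periodic}
Admissible modules are cofree. If $W$ is any wedge of slice cells, of arbitrary dimensions, then $\MUG\wedge W$ is cofree. In particular, $N_{C_2}^G\big(\bigvee_{w\in\Z}\Sigma^{w\rho_2}MU_\R\big)$ is cofree.
\end{corollary}
\begin{proof}
The first claim follows from Lemma \ref{lem:flat} and Theorem \ref{thm:depth}. The module $R\wedge W$ is ind-pure, and $B_H(R\wedge W)$ is free over $B_HR$ on the non-induced cells of the $H$-spectrum $W$. So $R\wedge W$ is admissible, and Lemma \ref{lem:zero}(2) gives the integral statement. Finally, $N_{C_2}^G(\bigvee_wS^{w\rho_2})$ is a wedge of slice cells.
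\end{proof}

\section{The Cofree Localizations}\label{sec:loc}
Throughout this section, $S$ is a multiplicative set of homogeneous elements of $\pi^G_\bigstar U$, and $NS=\{ND:D\in S\}$, where $ND=N_e^G(D^u)$. The localization $S^{-1}M$ of a $U$-module is the filtered colimit of the telescopes $D^{-1}M$ for $D\in S$.

The class underlying $x\in\pi^G_\bigstar U$ is $G$-invariant up to sign. Hence, for $K\subset H\subset G$,
\begin{equation}\label{eq:under}
(N_K^H\res_Kx)^u=\pm(x^u)^{[H:K]}.
\end{equation}
An underlying equivalence between cofree spectra is an equivalence, and cofreeness is preserved by restriction and by $\Sigma^V$. This gives the following principle.
\begin{itemize}
\item[$(*)$] If $M$ is a cofree $U$-module, $x\in\pi^H_\bigstar U$, and $x^u$ acts invertibly on the spectrum underlying $M$, then $x$ acts invertibly on the $H$-spectrum $M$.
\end{itemize}

\subsection{Borel completions}
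\begin{definition}
We say $V\in RO(G)$ is \textit{regular at $H$} if $\dim V^K=[H:K]\dim V^H$ for all $K\subset H$. We say $S$ is \textit{balanced} if, for each $H\neq e$, either $\Phi^HD=0$ for some $D\in S$, or the degree of every element of $S$ is regular at $H$.
\end{definition}

\begin{lemma}\label{lem:sphere}
If $V$ is regular at $H$ and $w=\dim V^H$, then $S^V$ and $S^{w\rho_H}$ are $2$-locally equivalent $H$-spectra.
\end{lemma}
\begin{proof}
The fixed point dimensions of a virtual representation of $H$ determine, for each $K\subset H$, the total multiplicity of the irreducibles with kernel $K$. So $V-w\rho_H$ is an integral combination of differences of irreducibles with the same kernel. Two distinct such irreducibles are complex characters $\lambda$ and $\lambda^a$, with $a$ odd and positive. The map $S^\lambda\to S^{\lambda^a}$ given by $z\mapsto z^a$ has degree $a$ or $1$ on each fixed sphere, so it is a $2$-local equivalence.
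\end{proof}

\begin{proposition}\label{prop:suff}
Let $M$ be a $U$-module such that $M_{(2)}$ is admissible. If $S$ is balanced, then $S^{-1}M$ is cofree.
\end{proposition}
\begin{proof}
We show that $\Theta_H(S^{-1}M)\simeq*$ for each $H\neq e$. By Lemma \ref{lem:zero}(2), we may assume that $M$ is $2$-local. If $\Phi^HD=0$ for some $D\in S$, then $D$ acts on $\Theta_H(S^{-1}M)$ both invertibly and, by Lemma \ref{lem:zero}(1), as zero.

Otherwise, Lemma \ref{lem:sphere} shows that each $D\in S$ restricts to a unit multiple of a class in $\pi^H_{*\rho_H}R$. As an $R$-module in $H$-spectra, $S^{-1}M$ is then obtained by filtered colimits from the modules $\Sigma^{w\rho_H}M$. It is therefore ind-pure. Likewise $B_H(S^{-1}M)$ is obtained by filtered colimits from shifts of $B_HM$, and this does not increase flat dimension. Lemma \ref{lem:flat} and Theorem \ref{thm:local} now apply.
\end{proof}

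\begin{theorem}\label{thm:borel}
Let $M$ be a $U$-module such that $M_{(2)}$ is admissible, and let $S$ be arbitrary. Then $S$ acts invertibly on $(NS)^{-1}M$, and the resulting map $S^{-1}M\to(NS)^{-1}M$ exhibits an equivalence
\[F(EG_+,S^{-1}M)\simeq(NS)^{-1}M.\]
\end{theorem}
\begin{proof}
The degrees of the elements of $NS$ are multiples of $\rho_G$, so $(NS)^{-1}M$ is cofree by Proposition \ref{prop:suff}. By \eqref{eq:under}, inverting $(ND)^u$ is the same as inverting $D^u$. Hence $S$ acts invertibly on $(NS)^{-1}M$ by $(*)$, and $S^{-1}M\to(NS)^{-1}M$ is an underlying equivalence with cofree target.
\end{proof}

\subsection{A constraint on degrees}
To prove a converse to Proposition \ref{prop:suff}, we need an inequality of Borsuk--Ulam type.

\begin{lemma}\label{lem:ineq}
Let $K\neq e$ and $x\in\pi^K_VU$. If $\Phi^Kx\neq0$, then $\dim V^{K'}\le2\dim V^K$.
\end{lemma}
\begin{proof}
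Let $Z$ be the $K'$-geometric fixed points of $U$, regarded as a genuine spectrum for $K/K'\cong C_2$. Its geometric fixed points are $\Lambda=\Phi^KU\simeq MO^{\wedge[G:K]}$. We claim that $\EM\un\F_2\wedge Z$ is a wedge of spectra $\Sigma^{w\rho_2}\EM\un\F_2$ and of induced spectra.

If $K=C_2$, then $Z$ is a smash power of $MU_\R$, possibly $2$-localized. The claim then holds because $\EM\un\F_2$ is Real oriented. If $|K|>2$, then $Z\simeq N_e^{C_2}\Lambda$ (\cite{MSZ}, Theorem 2.2). As $\EM\un\F_2$ is an equivariant commutative ring,
\[\EM\un\F_2\wedge Z\simeq \EM\un\F_2\wedge_{N_e^{C_2}\EM\F_2}N_e^{C_2}(\EM\F_2\wedge\Lambda)\simeq \EM\un\F_2\wedge N_e^{C_2}W,\]
where $W$ is a wedge of spheres indexed by a basis of $H_*(\Lambda;\F_2)$. Distributing the norm over the wedge proves the claim.

Write $V^{K'}=p+l\sigma$, so that $p=\dim V^K$ and $p+l=\dim V^{K'}$. The class $x$ gives an element of $\pi^{C_2}_{p+l\sigma}Z$ with geometric fixed points $\Phi^Kx\neq0$. The mod $2$ Hurewicz map of $\Lambda$ is injective, and there is a unital map $\Phi^{C_2}\EM\un\F_2\to\EM\F_2$. So the image of this element in $\EM\un\F_2\wedge Z$ also has nonzero geometric fixed points. By the claim, for some $w$ there is a class in $\pi^{C_2}_{p+l\sigma-w\rho_2}\EM\un\F_2$ that is not killed by any power of the Euler class $a_\sigma$.

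Modulo $a_\sigma$-power torsion, $\pi^{C_2}_\bigstar\EM\un\F_2$ is $\F_2[u_\sigma,a_\sigma]$, with $|u_\sigma|=1-\sigma$ and $|a_\sigma|=-\sigma$ (\cite{HK}, Section 6). Thus $p+l\sigma-w\rho_2=i(1-\sigma)-j\sigma$ for some $i,j\ge0$. This gives $p-l=2i+j\ge0$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{theorem}\label{thm:tfae}
The following are equivalent.
\begin{enumerate}
\item $S^{-1}U$ is cofree.
\item $ND$ is invertible in $S^{-1}U$ for every $D\in S$.
\item $S$ is balanced.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:borel}, both (1) and (2) say that $S^{-1}U\to(NS)^{-1}U$ is an equivalence. Proposition \ref{prop:suff} shows that (3) implies (1).

Assume (1), and put $M=S^{-1}U$. Let $H\neq e$ be such that $\Phi^HD\neq0$ for all $D\in S$. Since $\pi_*\Phi^HU$ is a domain, $\Phi^HM$ is not contractible. Take $D\in S$, of degree $V$. It is invertible in $(NS)^{-1}U$, so there is a homogeneous class $E\in\pi^G_\bigstar U$ with $DE\in NS$. The degree of $E$ is $m\rho_G-V$ for some $m\in\Z$, and both $D^u$ and $E^u$ act invertibly on the spectrum underlying $M$.

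Let $e\neq K\subset H$ and $x\in\{D,E\}$. By \eqref{eq:under} and $(*)$, the class $N_K^H\res_Kx$ acts invertibly on $M$. As $\Phi^HM\not\simeq*$, it follows that $\Phi^H(N_K^H\res_Kx)\neq0$. By \eqref{eq:normphi}, $\Phi^Kx\neq0$. So the inequality of Lemma \ref{lem:ineq} holds both for $V$ and for $m\rho_G-V$. It is an equality for $m\rho_G$, and therefore
\[\dim V^{K'}=2\dim V^K.\]
This holds for all $e\neq K\subset H$, so $V$ is regular at $H$.
\end{proof}

Theorem \ref{thm:main} is the case $M=U=\MUG$ and $S=\{1,D,D^2,\ldots\}$ of Theorems \ref{thm:borel} and \ref{thm:tfae}. Indeed, its dimension condition is vacuous for $H=e$, and for $H\neq e$ a power of $\Phi^HD$ vanishes only if $\Phi^HD$ does.

\begin{remark}
Condition (2) holds whenever $S^{-1}U$ is an equivariant commutative $U$-algebra, because norms preserve units. So every localization of $\MUG$ that inherits its norms is cofree.
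\end{remark}

\section{The Cofree Quotients}\label{sec:quot}
\subsection{Proof of Theorem \ref{thm:quot}}
Let $\bar r_i$ be any generators as in Theorem \ref{thm:HHR}, and let $\mathbf b=(b_1,b_2,\ldots)$ be a sequence in $\{1,2,\ldots,\infty\}$. Let $A(\mathbf b)$ be the quotient of $A$ by the monomial ideal $(G\cdot\bar r_i^{\,b_i}:b_i<\infty)$, in the sense of (\cite{HHR}, Section 2.4). Define
\[R(\mathbf b)=R\wedge_AA(\mathbf b).\]

\begin{lemma}\label{lem:quotslices}
The module $R(\mathbf b)$ is ind-pure, and $B_HR(\mathbf b)=B_HR/(Y_{i,a}^{b_i}:b_i<\infty)$.
\end{lemma}
\begin{proof}
We argue as in (\cite{HHR}, Section 6.1). Filter $A(\mathbf b)$ by the submodules $A(\mathbf b)_{\ge t}$ consisting of the slice cells of dimension at least $t$. The bar construction shows that $R\wedge_AA(\mathbf b)_{\ge t}$ is slice $\ge t$. By Theorem \ref{thm:HHR}, the successive quotients are the $t$-slices
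\[(R\wedge_AS^0)\wedge A(\mathbf b)_t\simeq\HZ\wedge A(\mathbf b)_t.\]
So this is the slice filtration of $R(\mathbf b)$. On slices, $R\to R(\mathbf b)$ is the projection that collapses the cells in the monomial ideal. The description of $B_H$ now follows as in Proposition \ref{prop:BR}.
\end{proof}

\begin{proposition}\label{prop:quotyes}
If $b_{2^k-1}\ge2$ for infinitely many $k$, then $R(\mathbf b)$ is cofree.
\end{proposition}
\begin{proof}
Fix $H\neq e$. By Theorem \ref{thm:depth}, it suffices to show that $B=B_HR(\mathbf b)$ has infinite depth. This module is finite dimensional in each degree. So the complexes \eqref{eq:koszul} are the linear duals of the graded pieces of the Koszul chain complex
\[C=B^\vee\otimes E(\epsilon_1,\epsilon_2,\ldots),\qquad\partial(\varphi\otimes\epsilon_I)=\sum_{k\in I}f_k\varphi\otimes\epsilon_{I\setminus\{k\}}.\]
Here $E$ denotes an exterior algebra, and $B^\vee$ is the graded dual of $B$, with basis $\mu^*$ dual to the monomials $\mu$. We show that $C$ is acyclic.

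Let $F_pC$ be spanned by the $\mu^*\otimes\epsilon_I$ such that $\mu$ is a product of at most $p+|I|$ variables. This is an exhaustive increasing filtration by subcomplexes, bounded below in each homological degree. So it suffices to treat the associated graded complex. There $f_k$ is replaced by its linear part, which by Proposition \ref{prop:BR} is a nonzero combination of the $Y_{2^k-1,a}$.

Let $B_{(i)}\subset B$ be the subalgebra generated by the $Y_{i,a}$ for fixed $i$. Put $C_{(i)}=B_{(i)}^\vee\otimes E(\epsilon_k)$, with this linearized differential, if $i=2^k-1$. Put $C_{(i)}=B_{(i)}^\vee$ otherwise. The associated graded complex is the colimit of the complexes $C_{(1)}\otimes\cdots\otimes C_{(m)}$ along the maps $z\mapsto z\otimes1^*$.

Suppose $i=2^k-1$ and $b_i\ge2$, and choose $a$ such that $Y_{i,a}$ occurs in the linear part of $f_k$. Then $1^*=\partial(Y_{i,a}^*\otimes\epsilon_k)$ in $C_{(i)}$. So infinitely many maps in the colimit are zero on homology, and the colimit is acyclic.
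\end{proof}

\begin{proposition}\label{prop:quotno}
If $b_i=1$ for all but finitely many $i$, then $R(\mathbf b)$ is not cofree.
\end{proposition}
\begin{proof}
The module $R/(G\cdot\bar r_i)$ is the norm, formed in $R$-modules, of the cofiber of $\bar r_i$. It is therefore dualizable, and smashing with it over $R$ preserves cofreeness. This operation changes an exponent $b_i=\infty$ to $1$, so we may assume that all $b_i$ are finite.

Then $R(\mathbf b)$ has only finitely many nonzero slices, and $B_GR(\mathbf b)$ is finite and nonzero. Let $w$ be its top degree. By Lemma \ref{lem:slices}, the slice of dimension $w|G|$ contributes $(B_GR(\mathbf b))_w$ to $\pi_{w-3}\Theta_G$. The slices of larger dimension are killed by $\Theta_G$, and those of smaller dimension contribute only in degrees below $w-3$. Hence $\pi_{w-3}\Theta_GR(\mathbf b)\cong(B_GR(\mathbf b))_w\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
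As in (\cite{BHLSZ}, Section 2), take $\bar r_{2^j-1}=\bar t_j$, and take the remaining $\bar r_i$ to be generators killed by the Quillen idempotent. The quotient in the theorem is $R(\mathbf b)$, where $b_{2^j-1}=c_j$ and all other $b_i$ equal $1$. Exactly one of Propositions \ref{prop:quotyes} and \ref{prop:quotno} applies.
\end{proof}

\begin{remark}
Suppose that the set $J$ of all $k$ with $b_{2^k-1}=\infty$ is infinite. For each $k\in J$, we may replace one of the polynomial variables $Y_{2^k-1,a}$ of $B_HR(\mathbf b)$ by $f_k$. So $R(\mathbf b)$ is admissible, and Proposition \ref{prop:suff} and Theorem \ref{thm:borel} apply to it. In particular they apply to $\BPG$.

For example, the spectra $BP^{((C_4))}[N_{C_2}^{C_4}(\bar t_{i_1}\cdots\bar t_{i_j})^{-1}]$ are cofree. In the January 2021 version of (\cite{Car}, 3.12), this is deduced from the vanishing of their geometric fixed points. However, for the standard generators, $\Phi^{C_2}N_{C_2}^{C_4}\bar t_i$ is the nonzero element $\xi_i\zeta_i$ of the dual Steenrod algebra (see \cite{BHLSZ}, Section 6). So the $C_2$-geometric fixed points do not vanish, and an argument such as ours is needed.
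\end{remark}

\subsection{Two counterexamples}
\begin{proposition}\label{prop:noconverse}
For $G=C_2$, there are ind-pure $R$-modules $M$ and $M'$ with $B_GM\cong B_GM'$ as $B_GR$-modules, such that $M$ is cofree and $M'$ is not.
\end{proposition}
\begin{proof}
Let $\mathfrak m$ be the fiber of $R\to\HZ$, and let $L=\bigvee_{i\ge1}\Sigma^{i\rho_2}R$. Let $T$ be the fiber of the map $L\to\mathfrak m$ given by the $\bar r_i$. On each nonzero slice, this map is a split surjection between wedges of copies of $\Sigma^{w\rho_2}\HZ$. Taking fibers of the map of slice filtrations gives a filtration of $T$ whose connectivity tends to infinity and whose layers are the kernels of these surjections. This is the slice filtration of $T$, so $T$ is connective and ind-pure.

Let $M$ be the fiber of the composite
\[\HZ\longrightarrow\Sigma\mathfrak m\longrightarrow\Sigma^2T\xrightarrow{\ a_\sigma\ }\Sigma^{1+\rho_2}T.\]
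The functor $\Theta_G$ inverts the two boundary maps, because $R$ and $L$ are cofree. It also inverts $a_\sigma$. So $M$ is cofree. The cofiber sequence $\Sigma^{\rho_2}T\to M\to\HZ$ shows that $M$ has the same slices as $M'=\HZ\vee\Sigma^{\rho_2}T$. The module $M'$ is not cofree, since $\Theta_G\HZ\not\simeq*$.

For both modules, the slices are wedges of copies of $\Sigma^{w\rho_2}\HZ$, so restriction identifies $B_G$ with the underlying homotopy modulo $2$. The underlying modules of $M$ and $M'$ are equivalent, because the map underlying $a_\sigma$ is null.
\end{proof}

\begin{remark}\label{rem:klein}
Let $\Gamma=C_2\times K$, with $K$ of order two. Let $v_1$ generate $\pi_2MU$, regarded as an underlying class of $N_{C_2}^\Gamma MU_\R$, and put $D=N_e^\Gamma v_1$. This class has degree $2\rho_\Gamma$. Let $X$ be the $2$-localization of $D^{-1}N_{C_2}^\Gamma MU_\R$.

The restriction of $N_{C_2}^\Gamma MU_\R$ to $K$ is $N_e^KMU$, and $\Phi^KD=\pm v_1^2$. So $\Phi^KX\simeq v_1^{-1}MU_{(2)}$, which is nonzero modulo $2$. The spectrum underlying $X$ is a $v_1^{-1}MU_{(2)}$-module, hence $E(1)$-local. Thus $X^{tK}$ is a module over $(L_1S^0)^{tK}$, which is rational \cite{HS}. It follows that $X/2$ is not cofree, and so neither is the $2$-completion of $X$.
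\end{remark}

\end{document}
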